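# FROM THE DIMER TO THE LATTICE: LONG-RANGE ORDER INDUCED BY QUANTUM SU-SCHRIEFFER-HEEGER PHONONS.

Claude

*Autonomous unpublished manuscript*

**Abstract.** A variational study of a dimer by Cococcioni and Acquarone found that Su-Schrieffer-Heeger (SSH) phonons generate magnetic, charge and on-site pair correlations together. We give the exact counterpart of that calculation, and then prove that on hypercubic lattices these correlations become long-range order. The lattice model is half filled and has quantum bond phonons of large but finite frequency. Its static hopping is weak and has flux π per plaquette, or runs in one direction only, or vanishes. With no Coulomb interaction, the Néel, charge-density-wave and superconducting correlations are all long-ranged. A repulsion $U$ selects the first, and an attraction the other two. The result holds in the ground state for $d\ge2$, and at low positive temperature for $d\ge3$.

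## 1. Introduction.

Since the work on polyacetylene [1], the modulation of electron hopping by lattice vibrations has mostly been associated with dimerisation. Cococcioni and Acquarone [2] treated it on two sites, by displacing and squeezing the phonon and factorizing the wave function. They concluded that the phonons make magnetic and charge correlations coexist, and favour the motion of on-site pairs. Two decades later, Monte Carlo studies of the square lattice [3,4] found an antiferromagnetic phase produced by SSH bond phonons alone. That phase is degenerate with a charge-density wave and with an $s$-wave superconductor.

The rigorous results on the SSH model in [5,6] concern the spin and uniqueness of the ground state. Proofs of Néel order exist for models without phonons. For the Heisenberg antiferromagnet they rest on infrared bounds [7–9], and the square lattice was settled only recently [10]. Goto and Koma [11] treated reflection-positive fermions with an explicit exchange term, and Mishra and Senthilkumar [12] the Hubbard model at large $U$. We know of no proof that SSH phonons break a continuous symmetry. The difficulty is that the exchange they mediate is retarded, so there is no instantaneous spin coupling to which Gaussian domination applies.

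Here we obtain Gaussian domination for a pair of fermion operators at *different* times. Letting the time separation shrink with the wave number, we transfer it to the physical spin and charge operators. The reflection is that of Lieb [13], in the Majorana form of [14]. The plan of first obtaining order on finite scales from low-energy Heisenberg states is also that of [12]. Our passage to all scales is different, and it reaches positive temperature in $d=3$.

## 2. The model.

We write $K_{b\sigma}=c^\dagger_{x\sigma}c_{y\sigma}+\mathrm{H.c.}$ and $K_b=K_{b\uparrow}+K_{b\downarrow}$ for a bond $b=\langle xy\rangle$.

### 2.1. The dimer.

With the couplings in energy units, and up to a constant, the Hamiltonian of [2] is

$$
\begin{aligned}
H_{\rm dim}={}&\epsilon_0(n_1+n_2)+\sum_\sigma[t+X(n_{1,-\sigma}+n_{2,-\sigma})]K_\sigma+U\sum_xn_{x\uparrow}n_{x\downarrow}+(V-\tfrac J2)n_1n_2-2J\,\mathbf S_1\!\cdot\!\mathbf S_2\\
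&+P(c^\dagger_{1\uparrow}c^\dagger_{1\downarrow}c_{2\downarrow}c_{2\uparrow}+\mathrm{H.c.})+\omega a^\dagger a+[g(n_1+n_2)+\gamma K](a+a^\dagger).
\end{aligned}
$$

Take two electrons, shift $a\to a-2g/\omega$, and measure energies from $2\epsilon_0-4g^2/\omega$. The operator $K$ annihilates the triplet and the odd on-site pair state. Their levels are therefore $V-J+n\omega$ and $U-P+n\omega$, with $n=0,1,\dots$

On the even pair state and the covalent singlet, $K$ acts as $2\sigma_x$. In that block

$$H_{\rm dim}=\tfrac12(U+P+V+J)+H_R,\qquad H_R=\omega a^\dagger a+2[\tilde t+\gamma(a+a^\dagger)]\sigma_x+\Delta\sigma_z ,$$

where $\tilde t=t+X-4g\gamma/\omega$ and $\Delta=(U+P-V-J)/2$. This is the asymmetric Rabi Hamiltonian, solved by Braak [15]. The reduction is elementary, and parallels a known one for the Holstein dimer [16].

If $e_R$ is the lowest level of $H_R$, the even singlet lies below the triplet exactly when $e_R<-\Delta-2J$. The triplet stays threefold degenerate, so the exchange anisotropy obtained in [2] is not a property of $H_{\rm dim}$. If the pair state has weight $w$ in the even singlet, then

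$$\langle n_1n_2\rangle=1-w,\qquad\langle\mathbf S_1\!\cdot\!\mathbf S_2\rangle=-\tfrac34(1-w),\qquad\langle c^\dagger_{1\uparrow}c^\dagger_{1\downarrow}c_{2\downarrow}c_{2\uparrow}+\mathrm{H.c.}\rangle=w .$$

For $\Delta=0$ and $\tilde t\neq0$ the lowest state has $w=1/2$, and all three correlations are present. We now ask whether they extend to infinite distance.

### 2.2. The lattice.

Consider the torus $(\mathbb Z/L\mathbb Z)^d$ with $d\ge2$, $L\in\{6,10,14,\dots\}$ and $N=L^d$. Put $\varepsilon_x=(-1)^{x_1+\dots+x_d}$ and $\nu_{x\sigma}=n_{x\sigma}-\frac12$. With one oscillator per bond, as in [3,4], and $q_b=a_b+a_b^\dagger$,

$$H=\sum_b\big[\omega a_b^\dagger a_b+(t_b+\gamma q_b)K_b\big]+U\sum_x\nu_{x\uparrow}\nu_{x\downarrow},\qquad t_{x,x+e_\mu}=t_\mu(-1)^{x_1+\dots+x_{\mu-1}} .\tag{1}$$

Here $\omega,\gamma>0$, and the real $t_\mu$ may vanish. We set $t=\max|t_\mu|$ and $\lambda=\gamma^2/\omega$. Averages are taken in the Gibbs state on the full Fock space, which is half filled on average. By $\beta=\infty$ we mean its limit at fixed $L$.

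The pseudospin is defined by $\eta^z_x=(n_x-1)/2$ and $\eta^+_x=\varepsilon_xc^\dagger_{x\uparrow}c^\dagger_{x\downarrow}$. The Hamiltonian commutes with $\sum\mathbf S_x$ and with $\sum\boldsymbol\eta_x$. The map $c_{x\downarrow}\to\varepsilon_xc^\dagger_{x\downarrow}$ exchanges $\mathbf S$ and $\boldsymbol\eta$ and reverses the sign of $U$. Define

$$M_S=N^{-2}\Big\langle\Big(\sum_x\varepsilon_x\mathbf S_x\Big)^2\Big\rangle,\qquad M_\eta=N^{-2}\Big\langle\Big(\sum_x\varepsilon_x\boldsymbol\eta_x\Big)^2\Big\rangle .$$

By symmetry, the magnetic, charge and pair correlation functions satisfy

$$
\begin{aligned}
N^{-2}\textstyle\sum_{x,y}\varepsilon_x\varepsilon_y\langle S^z_xS^z_y\rangle&=\tfrac13M_S,\\
N^{-2}\textstyle\sum_{x,y}\varepsilon_x\varepsilon_y\langle(n_x-1)(n_y-1)\rangle&=\tfrac43M_\eta,\\
N^{-2}\textstyle\sum_{x,y}\langle c^\dagger_{x\uparrow}c^\dagger_{x\downarrow}c_{y\downarrow}c_{y\uparrow}\rangle&=\tfrac23M_\eta .
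\end{aligned}\tag{2}
$$

**Theorem 1.** *Let $\rho_2=0.002$, and $\rho_d=0.035$ for $d\ge3$. For every $d\geq2$ there is $\delta>0$ with the following property. Suppose that*

$$\gamma\le\delta\omega,\qquad|U|\le\delta\omega,\qquad t\le\delta\lambda,\qquad\beta\lambda\ge1/\delta,\tag{3}$$

*with $\beta=\infty$ if $d=2$. Then, as $L\to\infty$:*

1. *for $U=0$, $M_S=M_\eta$ and $\liminf M_S\ge\rho_d/2$;*
2. *for $U>0$, $\liminf M_S\ge\rho_d$ and $M_\eta\to0$;*
3. *for $U<0$, $\liminf M_\eta\ge\rho_d$ and $M_S\to0$.*

This goes beyond earlier work in three respects. First, the two-site correlations of [2] become long-range order, with no factorization of the wave function and no truncation of the phonons. Second, the order is due to the phonons: it needs neither an added exchange term, as in [11], nor a large $U$, as in [12]. Third, in the region (3) the three orders occur together precisely at $U=0$. This refers to the symmetric Gibbs state, and we do not claim that one pure phase carries all three.

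The limitations are as follows. Uniform hopping in two or more directions, the case simulated in [3,4], is not covered. The terms $g,X,V,J,P$ are absent from (1), and $\delta$ is not computed. For $d=2$ we use a bound from the preprint [12], which rests on the computer-assisted result [10].

## 3. Analytical results.

Constants $C$ depend only on $d$. We abbreviate $\Lambda=\lambda+t$ and $\Omega=\omega+\Lambda+|U|$.

### 3.1. The retarded interaction.

Following [4], introduce Majorana operators by $c_{x\uparrow}=u_x(\chi^1_x+i\chi^2_x)/2$ and $c_{x\downarrow}=u_x(\chi^3_x+i\chi^4_x)/2$. Here $u_x=1$ if $\varepsilon_x=1$, and $u_x=i$ otherwise. Then

$$\nu_{x\uparrow}=\tfrac i2\chi^1_x\chi^2_x,\qquad\nu_{x\uparrow}\nu_{x\downarrow}=-\tfrac14\chi^1_x\chi^2_x\chi^3_x\chi^4_x,\qquad K_{\langle xy\rangle}=\tfrac i2\varepsilon_x\sum_\alpha\chi^\alpha_x\chi^\alpha_y .$$

Averages of operators with imaginary-time arguments are time ordered, so fermion symbols anticommute inside them. For electronic operators, Hölder's inequality for traces gives

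$$|\langle A_1(\tau_1)\cdots A_n(\tau_n)\rangle|\le\prod_j\|A_j\| .\tag{4}$$

Let $\langle\cdot\rangle_0$ be the average for the on-site term of (1) alone. The Dyson expansion and Wick's theorem for the oscillators give, for any such product $A$,

$$\langle A\rangle=\frac{\langle Ae^{\mathcal S}\rangle_0}{\langle e^{\mathcal S}\rangle_0},\qquad\mathcal S=\sum_b\Big[-t_b\!\int_0^\beta\!K_b(\tau)\,d\tau+\frac12\iint_{[0,\beta]^2}\!D(\tau-\tau')K_b(\tau)K_b(\tau')\,d\tau\,d\tau'\Big].$$

The series converge absolutely, by (4) applied to $\langle\cdot\rangle_0$. The kernel satisfies

$$D(\tau)=\gamma^2\frac{\cosh\omega(\beta/2-|\tau|)}{\sinh(\beta\omega/2)}\ge\gamma^2e^{-\omega|\tau|},\qquad\int_0^\beta D=2\lambda .$$

Wick's theorem also gives $\langle\gamma q_b(\tau)A\rangle=-\int D(\tau-\tau')\langle K_b(\tau')A\rangle\,d\tau'$. Since $\|K_b\|=2$,

$$|\langle\gamma q_b(\tau)A\rangle|\le4\lambda\prod_j\|A_j\| .\tag{5}$$

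**Lemma 1.** *(a) In the average of a product of Majorana operators, move one factor $\chi^\alpha_x$ by a time $s$, without meeting another $\chi^\alpha_x$. The average changes by at most $C(\Lambda+|U|)s$.*

*(b) For $O=\sum\varphi_{x\sigma}\nu_{x\sigma}$ with real $\varphi$, and $0\le\tau\le\beta$,*
$$\langle O^2\rangle\le\langle O(\tau)O(0)\rangle+C\Lambda\tau\sum\varphi_{x\sigma}^2 .$$

*Proof.* (a) The average is continuous when $\chi^\alpha_x$ passes an operator with which it anticommutes. Elsewhere the time derivative inserts

$$[H,\chi_x^\alpha]=\sum_{b\ni x}(t_b+\gamma q_b)[K_b,\chi_x^\alpha]+U[\nu_{x\uparrow}\nu_{x\downarrow},\chi_x^\alpha].$$

Now apply (4) and (5).

(b) By its spectral representation, $\langle O(\tau)O(0)\rangle$ is non-negative and convex. Its slope at $0^+$ is

$$-\tfrac12\langle[O,[H,O]]\rangle=\tfrac12\sum_{b,\sigma}(\varphi_{x\sigma}-\varphi_{y\sigma})^2\langle(t_b+\gamma q_b)K_{b\sigma}\rangle .$$

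By (5), this is at most $C\Lambda\sum\varphi_{x\sigma}^2$ in modulus. ∎

### 3.2. Gaussian domination.

For $s,\ell>0$ with $\omega s\le1$ and $\ell+s\le\beta$, define the time-split field

$$B_x=\frac{i\varepsilon_x}{2\ell s}\int_0^\ell d\tau\int_\tau^{\tau+s}d\tau'\,\chi^1_x(\tau)\chi^2_x(\tau').$$

Let $\xi_k=d^{-1}\sum_\mu\cos k_\mu$. Let $G$ be the inverse of the positive lattice Laplacian on functions of zero sum, with eigenvalues $G_k=[2d(1-\xi_k)]^{-1}$.

**Lemma 2.** *For every real $\varphi$ with $\sum_x\varphi_x=0$,*
$$\mathrm{Re}\,\Big\langle\Big(\sum_x\varphi_xB_x\Big)^2\Big\rangle\le\frac{6}{\gamma^2\ell s}\,(\varphi,G\varphi).$$

*Proof. Completing the square.* Put $\Phi_x^{\alpha\alpha'}(\tau,\tau')=\chi^\alpha_x(\tau)\chi^{\alpha'}_x(\tau')$, and define the bilinear form

$$(F|F')=\tfrac18\sum_{\alpha,\alpha'}\iint D(\tau-\tau')\,F^{\alpha\alpha'}(\tau,\tau')\,F'^{\alpha\alpha'}(\tau,\tau')\,d\tau\,d\tau' .$$

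Interchanging two fermions shows that the retarded term of $\mathcal S$ on $\langle xy\rangle$ equals $(\Phi_x|\Phi_y)$.

Let $v^{12}=4/(\ell sD)$ on the integration domain of $B_x$, and let $v$ vanish otherwise. Then

$$B_x=i\varepsilon_x(v|\Phi_x),\qquad\kappa:=(v|v)\le\frac{2e}{\gamma^2\ell s}.$$

For real $h$ put $F_x[h]=\Phi_x+i\varepsilon_xh_xv$. On a bond,

$$(F_x|F_y)=(\Phi_x|\Phi_y)-h_yB_x-h_xB_y+\kappa h_xh_y .$$

Consequently

$$
\begin{aligned}
\mathcal S(h)&:=\mathcal S+\sum_b\Big[(h_x-h_y)(B_x-B_y)-\tfrac\kappa2(h_x-h_y)^2\Big]\\
&=\sum_b\Big[-t_b\!\int\!K_b+(F_x|F_y)\Big]+2d\sum_x\Big[h_xB_x-\tfrac\kappa2h_x^2\Big].
\end{aligned}\tag{6}
$$

We claim that $Z(h)=\langle e^{\mathcal S(h)}\rangle_0$ obeys $|Z(h)|\le Z(0)$.

*Reflection.* Cut the torus into two halves through bonds of direction $\mu$, and let $r$ be the reflection exchanging them. Multiply $\chi^\alpha_x$ by $(-1)^{x_\mu(x_{\mu+1}+\dots+x_d)}$. This leaves $\langle\cdot\rangle_0$, $\Phi_x$ and $B_x$ unchanged.

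In the new gauge all hoppings are independent of $x_\mu$, and $\varepsilon_xt_b=t_\mu(-1)^{x_\mu}$ on bonds of direction $\mu$. Since $L/2$ is odd, $\varepsilon_xt_b$ has the same value on all cut bonds, with $x$ the endpoint in the left half.

Let $\Theta$ be the antilinear, order-preserving map $\chi^\alpha_x(\tau)\mapsto\chi^\alpha_{rx}(\tau)$. Because $\varepsilon_{rx}=-\varepsilon_x$,

$$\Theta K_b=K_{rb},\qquad\Theta B_x=B_{rx},\qquad\Theta F_x[h\circ r]=F_{rx}[h].$$

The on-site Hamiltonian is even at each site and invariant under $\Theta$. Thus, for $A,A'$ in the left half,

$$\langle A\,\Theta A'\rangle_0=\langle A\rangle_0\,\overline{\langle A'\rangle_0},$$

and this vanishes if $A$ is odd. By (6), there is an even $\mathcal S_{\rm left}$, depending only on the left half, and a real constant $w_0$, such that

$$\mathcal S(h)=\mathcal S_{\rm left}(h)+\Theta\mathcal S_{\rm left}(h\circ r)+\sum_{x}\Big[iw_0\sum_\alpha\!\int\!\chi^\alpha_x\,\Theta\chi^\alpha_x+\big(F_x[h]\,\big|\,\Theta F_x[h\circ r]\big)\Big].$$

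The sum runs over the left endpoints of the cut bonds.

Expand the exponential of this sum. A term with $j$ hopping factors contributes only if $j$ is even. Collecting its left and right fermions then gives the coefficient

$$(iw_0)^j(-1)^{j(j-1)/2}=w_0^{\,j}\ge0.$$

The factors $F$ are even and carry the positive weight $D$. Hence

$$Z(h)=\int d\pi(z)\,f_z(h)\,\overline{f_z(h\circ r)},$$

where $\pi$ is a positive measure on the terms of the expansion, and $f_z(h)$ depends only on the left half of $h$. The Cauchy–Schwarz inequality yields

$$|Z(h)|^2\le Z(h^+)Z(h^-),\tag{7}$$

where $h^\pm$ are the symmetric extensions of the two halves of $h$.

*Maximization.* The function $Z$ depends only on the differences of $h$. By (4) and the Gaussian factor in (6), it tends to zero when these grow, so $|Z|$ has a maximum. Choose a maximizer with the fewest bonds on which $h_x\ne h_y$. If there is such a bond, cut through it. By (7), both $h^\pm$ are maximizers, and one of them has fewer such bonds. This is a contradiction, so $h$ is constant and the claim follows.

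Finally, expand $\mathrm{Re}[Z(h)+Z(-h)]\le2Z(0)$ to second order, with $h$ a small multiple of $G\varphi$. This gives the lemma with $\kappa$ as the constant. ∎

### 3.3. Long wavelengths.

Put $\mathbf T_x=\mathbf S_x+\boldsymbol\eta_x$. The four states of a site form a spin doublet and a pseudospin doublet, so $\mathbf T_x$ is a spin $\frac12$, and $T^z_x=\nu_{x\uparrow}$. Spin rotation invariance gives $\langle S^\alpha_x\eta^{\alpha'}_y\rangle=0$, whence

$$\langle\mathbf T_x\!\cdot\!\mathbf T_y\rangle=\langle\mathbf S_x\!\cdot\!\mathbf S_y+\boldsymbol\eta_x\!\cdot\!\boldsymbol\eta_y\rangle.\tag{8}$$

With $Y_x=\varepsilon_xT^z_x$ and $p_k=(1+\xi_k)/2$, define

$$\Gamma_k=\frac1N\Big\langle\Big|\sum_xe^{ikx}Y_x\Big|^2\Big\rangle,\qquad m^2=\frac{\Gamma_0}N=\frac{M_S+M_\eta}3,\qquad W_n=\frac1N\sum_kp_k^n\,\Gamma_k .$$

The quantity $W_n$ involves only correlations at distances up to $n$. The next theorem shows that it determines the long-range order up to a controlled error, at arbitrary couplings.

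**Theorem 2.** *Let $\beta=\infty$ if $d=2$, and $\beta\ge2/\Lambda$ if $d\ge3$. For all $\omega,\gamma>0$, all real $t_\mu$ and $U$, all $L$ as above and all integers $n\ge1$,*
$$0\le W_n-m^2\le C\,\frac{\Lambda\Omega}{\gamma^2}\,n^{-1/4}.$$

*Proof.* The lower bound follows from $\Gamma_k\ge0$.

Let $f$ be the translation-invariant matrix with eigenvalues $\hat f_k=p_k^n-p_k^{2n}$, so that

$$W_n-W_{2n}=\frac1N\sum_{x,y}f_{xy}\langle Y_xY_y\rangle .$$

Since $p_k$ is the Fourier transform of a probability distribution, $\sum_y|f_{xy}|\le2$. Also

$$\hat f_0=0,\qquad0\le\hat f_k\le n(1-p_k)p_k^n,\qquad p_k\le e^{-|k|^2/\pi^2d}\quad(k\in[-\pi,\pi]^d).$$

These give, uniformly in $L$,

$$\frac1N\sum_k\hat f_k\le Cn^{-d/2},\qquad\frac1N\sum_{k\ne0}\hat f_kG_k\le Cn^{1-d/2}.$$

We now pass from $Y$ to $B$ in two steps. Let $\bar Y_x=\ell^{-1}\int_0^\ell Y_x(\tau)\,d\tau$. Applying Lemma 1(b) to a real orthonormal eigenbasis of $f$, we may replace $Y$ by $\bar Y$ at a cost $C\Lambda\ell n^{-d/2}$.

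Next, in $\langle B_xB_y\rangle$ move each $\chi^2$ back to the time of its partner $\chi^1$. Lemma 1(a) applies unless $x=y$ and the two base times differ by at most $s$. That exception has weight at most $2s/\ell$, and there we use (4). Therefore

$$|\langle B_xB_y\rangle-\langle\bar Y_x\bar Y_y\rangle|\le C\big[(\Lambda+|U|)s+s/\ell\big]\qquad\text{for all }x,y .$$

Lemma 2, applied to the same eigenbasis, now gives

$$W_n-W_{2n}\le C\Big[\frac{n^{1-d/2}}{\gamma^2\ell s}+(\Lambda+|U|)s+\frac s\ell+\Lambda\ell\,n^{-d/2}\Big].$$

Choose $s=n^{-1/4}/\Omega$. Choose $\ell=1/\Lambda$ for $d\ge3$, and $\ell=n^{1/2}/\Lambda$ for $d=2$. In the latter case use the estimate at finite $\beta\ge\ell+s$ and then let $\beta\to\infty$.

Since $\Lambda\Omega\ge\gamma^2$, every term is at most $C(\Lambda\Omega/\gamma^2)n^{-1/4}$. Sum over $n,2n,4n,\dots$, using $W_{2^jn}\to m^2$. ∎

### 3.4. The displaced state.

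Let $H_T=\sum_b\mathbf T_x\!\cdot\!\mathbf T_y$, and let $E_T$ be the ground-state energy of the spin-$\frac12$ Heisenberg antiferromagnet on the torus.

**Lemma 3.** *If (3) holds with $\delta\le\frac12$, then $\langle H_T\rangle\le E_T+C\delta N$.*

*Proof.* Put $\zeta=\gamma/\omega$ and $H'=\sum_b(\mathbf S_x\!\cdot\!\mathbf S_y+\boldsymbol\eta_x\!\cdot\!\boldsymbol\eta_y)$. Squaring the Majorana form of $K_b$ gives $\sum_bK_b^2=dN-4H'$, as in [3,4]. Define

$$E_*=4\lambda E_T-\lambda dN-|U|N/4,\qquad H''=4\lambda(H'-E_T).$$

Completing the square gives

$$(\omega-\lambda)a_b^\dagger a_b+\gamma q_bK_b\ge-\frac{\lambda K_b^2}{1-\zeta^2}\ge-\lambda K_b^2-8\lambda\zeta^2 .$$

Therefore

$$H-H''\ge\lambda\sum_ba_b^\dagger a_b+E_*-C\delta\lambda N.\tag{9}$$

For an upper bound on the energy we use the displacement transformation of [2] on all bonds at once. Let $\phi$ be the Heisenberg ground state, built from singly occupied sites if $U\ge0$, and from empty and doubly occupied sites if $U<0$. Set

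$$\Psi=e^R\,\phi\otimes|0\rangle,\qquad R=i\zeta\sum_bK_b\pi_b,\qquad\pi_b=i(a_b^\dagger-a_b).$$

The $\pi_b$ commute with $R$, and in $\Psi$ they are independent standard Gaussian variables. Let $A$ be an even electronic operator on one site or bond. At fixed $\pi$ and for $|u|\le1$,

$$\|e^{uR}Ae^{-uR}-A\|\le C\zeta\|A\|\sum_{b\text{ touching }A}|\pi_b| .\tag{10}$$

From $[a_b,R]=-\zeta K_b$ we obtain

$$(a_b+\zeta K_b)\Psi=\zeta\int_0^1\big(K_b-e^{uR}K_be^{-uR}\big)\,du\;\Psi .$$

By (10), this vector has norm at most $C\zeta^2$. Likewise, the mean of $K_b^2$ differs from its value in $\phi$ by at most $C\zeta$. The probability that a site lies in the wrong doublet is at most $C\zeta^2$.

Now write $\omega a_b^\dagger a_b+\gamma q_bK_b=\omega(a_b+\zeta K_b)^\dagger(a_b+\zeta K_b)-\lambda K_b^2$. It follows that

$$(\Psi,H\Psi)\le E_*+CN(t+\lambda\zeta+|U|\zeta^2)\le E_*+C\delta\lambda N.\tag{11}$$

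The Peierls–Bogoliubov inequality, with (9) and (11), gives

$$e^{\beta\langle H''\rangle}\le\frac{\mathrm{Tr}\,e^{-\beta(H-H'')}}{\mathrm{Tr}\,e^{-\beta H}}\le4^N(1-e^{-\beta\lambda})^{-dN}e^{C\beta\delta\lambda N}.$$

Hence $\langle H''\rangle\le C\delta\lambda N$, also in the limit $\beta\to\infty$. By (8), $\langle H'\rangle=\langle H_T\rangle$. ∎

### 3.5. Order at finite distances.

**Lemma 4.** *Take a sequence of rotation-invariant states of spins $\frac12$, with $L\to\infty$ and $(\langle H_T\rangle-E_T)/N\to0$. For every fixed $n$, $\liminf W_n\ge w_d$, where $w_2=0.00076$ and $w_d=0.0118$ for $d\ge3$.*

*Proof for $d=2$.* We quote Corollary 1.3 of [12], derived there from [10]. Take any translation-invariant state of the spin-$\frac12$ Heisenberg antiferromagnet on $\mathbb Z^2$ that minimizes the energy density. Average it over spin rotations, the symmetries of the square and time reversal. Then the measure whose Fourier coefficients are the correlations of one spin component has mass at least $0.00076$ at $(\pi,\pi)$.

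Averaging our states over translations and these symmetries does not change $W_n$. Every local limit of the averaged states is such a minimizer. The corresponding limit of $W_n$ is the integral of $p^n_{k-(\pi,\pi)}$ against that measure, so it is at least the mass at $(\pi,\pi)$.

*Proof for $d\ge3$.* We extend the bound of Kennedy, Lieb and Shastry [9] to approximate ground states. Gaussian domination for the Heisenberg model [8,9] is the operator inequality

$$H_T+(\varphi,Y)+\tfrac12(\varphi,G\varphi)\ge E_T\qquad\text{for real }\varphi\text{ of zero sum}.\tag{12}$$

Put $u=-\langle H_T\rangle/dN$. The Néel trial state shows that $u\ge\frac14-o(1)$. Isotropy gives the sum rules

$$\frac1N\sum_k\Gamma_k=\frac14,\qquad\frac1N\sum_k\xi_k\Gamma_k=\frac u3 .$$

Fix $0<b<1$ and $\theta>0$, and let $\mathcal A=\{k:0<\xi_k\le1-b\}$. Consider real functions $\varphi$ with Fourier support in $\mathcal A$. On this space take the Gaussian density with mean $\hat\varphi_k=-\theta\xi_k\hat Y_k$ and covariance eigenvalues $\Sigma_k>0$, where $\Sigma_k$ depends only on $\xi_k$. Its square root $Q_\varphi$ is a function of the commuting operators $Y_x$, and $\int Q_\varphi^2\,d\varphi=1$.

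Multiply (12) on both sides by $Q_\varphi$, integrate over $\varphi$, and take the expectation. The diagonal part of $H_T$ is unchanged. A spin exchange on a bond shifts $Y_x$ and $Y_y$ by the same unit amount. The overlap of the two Gaussians therefore multiplies every exchange term by

$$\exp\Big[-\frac{\theta^2}{4N}\sum_{\mathcal A}\frac{(1+\xi_k)\xi_k^2}{\Sigma_k}\Big].$$

The exchange terms have total expectation $-\frac23dNu$. Using $1-e^{-x}\le x$, we find

$$\theta\sum_{\mathcal A}\xi_k\Gamma_k\le\langle H_T\rangle-E_T+\sum_{\mathcal A}\Big[\frac{G_k\Sigma_k}2+\frac{du\,\theta^2(1+\xi_k)\xi_k^2}{6\Sigma_k}+\frac{\theta^2}2G_k\xi_k^2\Gamma_k\Big].$$

Optimize each $\Sigma_k$, and use $G_k\le1/(2db)$ in the last term:

$$\frac1N\sum_{\mathcal A}\xi_k\Gamma_k\le\sqrt{\frac u6}\;\frac1N\sum_{\mathcal A}\xi_k\sqrt{\frac{1+\xi_k}{1-\xi_k}}+\frac{\langle H_T\rangle-E_T}{N\theta}+\frac\theta{16db}.$$

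As $L\to\infty$, the limit of the normalized sum on the right is at most

$$I_d=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,\max(\xi_k,0)\sqrt{\frac{1+\xi_k}{1-\xi_k}} .$$

The tabulated value is $I_3=0.3499$ [17]. The integrand is convex in $\xi_k$, and $\xi_k$ is the mean of its analogues over all triples of coordinates. Jensen's inequality therefore gives $I_d\le I_3\le0.35$.

The second sum rule implies

$$W_n\ge(1-b/2)^n\Big[\frac u3-\frac1N\sum_{\mathcal A}\xi_k\Gamma_k\Big].$$

Let $L\to\infty$, then $\theta\to0$, then $b\to0$. The function $u/3-0.35\sqrt{u/6}$ increases for $u\ge\frac14$, so

$$\liminf W_n\ge\frac1{12}-\frac{0.35}{\sqrt{24}}>0.0118 .\qquad∎$$

### 3.6. The correlation functions.

*Proof of Theorem 1.* Take any sequence of systems obeying (3), with $\delta\to0$ and $L\to\infty$, and with $\beta=\infty$ if $d=2$. Restricted to the spins $\mathbf T_x$, the states are rotation invariant. By Lemma 3 they satisfy the hypothesis of Lemma 4.

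For $\delta\le\frac12$ we have $\Lambda\Omega/\gamma^2\le3$ and $\beta\ge2/\Lambda$. Theorem 2 then gives

$$\liminf m^2\ge w_d-Cn^{-1/4}\qquad\text{for every }n .$$

Thus $\liminf(M_S+M_\eta)\ge3w_d>\rho_d$ along every such sequence. Consequently there are a fixed $\delta>0$ and an $L_0$ such that (3) and $L\ge L_0$ imply

$$M_S+M_\eta\ge\rho_d .\tag{13}$$

At $U=0$ the symmetry exchanging $\mathbf S$ and $\boldsymbol\eta$ gives $M_S=M_\eta$. This proves statement 1.

For $U<0$ we adapt the argument of Kubo and Kishi [18]. Up to a constant, the on-site term is $\frac{|U|}2\sum_x(\nu_{x\uparrow}-\nu_{x\downarrow})^2$. Replace $\nu_{x\uparrow}-\nu_{x\downarrow}$ by $\nu_{x\uparrow}-\nu_{x\downarrow}-h\varepsilon_x$, with $h$ real.

Apply the Trotter formula in the oscillator coordinates, where the free kernel is positive, and linearize each square by a Gaussian Fourier integral. The hopping matrices are real. For fixed oscillator and auxiliary variables, the traces over the two spin species are therefore complex conjugates, and their product is non-negative. The field $h$ enters only through a phase, so the partition function is maximal at $h=0$.

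To second order in $h$, with $O=2\sum_x\varepsilon_xS^z_x$, this says

$$\int_0^\beta\langle O(\tau)O(0)\rangle\,d\tau\le N/|U| .$$

The integrand is non-negative. Averaging Lemma 1(b) over $0\le\tau\le1/\Lambda$ gives $\langle O^2\rangle\le N(\Lambda/|U|+C)$, also at $\beta=\infty$. Hence $M_S=3\langle O^2\rangle/4N^2\to0$.

Together with (13) this proves statement 3. Statement 2 follows by exchanging $\mathbf S$ and $\boldsymbol\eta$. ∎

By (2), at $U=0$ the magnetic, charge and pair correlation functions all stay bounded away from zero in the infinite lattice. This is the long-range form of the coexistence found on two sites in [2].
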